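\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[totalwidth=17cm,totalheight=23.8cm]{geometry}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\E}{{\mathbb E}}

\begin{document}

\title{Two-loop divergences of an infinite-parameter family of chiral gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gauge theories whose Lagrangian is a function of the self-dual curvature are known to close under renormalisation at one loop. We show that closure fails at two loops, for every simple gauge group. The four-derivative part of the two-loop $\beta$-function is obtained in closed form for an arbitrary member of the family, and the two-derivative part to first order in an arbitrary deformation of Yang-Mills theory. In schemes that respect the chiral structure of the Feynman rules, we also bound the number of derivatives at every loop order. In these schemes, and for all simple gauge algebras other than $\mathfrak{so}(5)$, $\mathfrak{su}(6)$ and $\mathfrak{so}(14)$, we find all members whose two-loop divergences stay in the family, and prove that Yang-Mills theory is the only closed subfamily.
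\end{abstract}

\section{Introduction}

Krasnov \cite{K} proved that the chiral deformations of Yang-Mills (YM) theory introduced in \cite{CFK} are one-loop renormalisable, and computed their one-loop flow. He left two questions open: does renormalisability persist at higher loops, and if not, is some subfamily other than YM closed under renormalisation? Here we go to two loops. The first question has a negative answer, and so does the second under the conditions given below.

We begin with the statement of the results. In first-order form the Euclidean Lagrangian is
\begin{equation}\label{L}
{\cal L}=B^a_iF^a_i-V(B),\qquad V=\frac{g^2}{2}B^a_iB^a_i+W(B).
\end{equation}
Here $F^a_i=\frac12\eta^i_{\mu\nu}F^a_{\mu\nu}$ is the self-dual curvature, $\eta^i$ are the 't~Hooft symbols, and $\bar F^a_i$ will denote the anti-self-dual curvature. The function $W$ is any gauge- and Lorentz-invariant power series starting at cubic order. Eliminating $B$ gives the Lagrangian $f(F)$ of \cite{K}. The gauge algebra $\g$ is compact and simple, with structure constants $C^{abc}$. We set
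$$
(T^a)^{de}=C^{dae},\qquad T^aT^a=-C_2,\qquad D_\mu=\partial_\mu+A^a_\mu T^a,\qquad S^{abcd}=\tr T^{(a}T^bT^cT^{d)}.
$$
Derivatives of $V$ are written $V^{ab}_{ij}$, $V^{abc}_{ijk}$, and we use
$$
\Delta^{ab}=\frac{\partial^2}{\partial B^a_i\partial B^b_i},\qquad
X^{de}_{ijk}=\eta^j_{\mu\nu}D_\mu B^d_i\,D_\nu B^e_k,\qquad
I=\frac16C^{abc}\epsilon_{ijk}B^a_iB^b_jB^c_k .
$$

Let $\beta=\partial{\cal L}/\partial\log\mu$, taken modulo field equations. We call a subtraction scheme {\it chiral} if its counterterms respect the loop counting of (\ref{L}) and are polynomial in all Taylor coefficients of $V$, including $g^2$. Such schemes are constructed in Section \ref{sec:setup}. In them the $L$-loop $\beta$-function has the form
\begin{equation}\label{all}
\beta^{(L)}=\sum_{k=0}^{L+1}\beta^{(L)}_k,
\end{equation}
where $\beta^{(L)}_k$ has degree $k$ in $V$ and contains exactly $2(L+1-k)$ derivatives, with $\bar F$ counted as two. At two loops $\beta^{(2)}_0$ vanishes and $\beta^{(2)}_3$ only renormalises $V$. The remaining two terms decide renormalisability. We find
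\begin{align}
\beta^{(2)}_1&=-\frac{2}{3(4\pi)^4}\,S^{abcd}\,(\Delta^{ab}V)\,\bar F^c_i\bar F^d_i,\label{A}\\
\beta^{(2)}_2&=\frac{2g^2}{3(4\pi)^4}\,V^{abc}_{ijk}\,(T^aT^bT^c)^{de}
\big(3X_{kji}-3X_{ijk}+2X_{ikj}-4X_{jki}-2\delta_{ik}X_{ljl}\big)^{de}+O(W^2).\label{B}
\end{align}
Formula (\ref{A}) is exact in $V$. The consequences are as follows.
\begin{itemize}
\item[(i)] For every simple $\g$ the family (\ref{L}) is not two-loop renormalisable. This holds in chiral schemes and also in dimensional regularisation with minimal subtraction.
\item[(ii)] Let $\g\ne\mathfrak{so}(5),\mathfrak{su}(6),\mathfrak{so}(14)$. In a chiral scheme, the two-loop $\beta$-function of (\ref{L}) can be absorbed into $V$ if and only if $W=\lambda I$ for a constant $\lambda$.
\item[(iii)] Under the same conditions, the only subfamily closed under renormalisation through two loops is YM theory, $W=0$.
\end{itemize}

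Each formula has an independent check. For $W=0$, formula (\ref{A}) and the counting of instanton zero modes give the two-loop YM coefficient $\frac{34}{3}C_2^2$. For $W=\lambda I$, formula (\ref{B}) gives the mixing of $F^3$ into $\partial^2F^2$ found in \cite{JY}.

The calculation avoids two-loop Feynman integrals. The first-order Feynman rules restrict the helicities that an insertion of $V$ can produce. In the unitarity method for anomalous dimensions \cite{Zw,CHW,BPS}, this leaves a single convergent cut for each of (\ref{A}) and (\ref{B}). The closest earlier results are Costello's two-loop mixing of the quadratic operator $B^2$ \cite{Cos,BC}, the two-loop YM calculations at fixed operator dimension \cite{JY,JRYY}, and the selection rules of \cite{BS}. We compare with them in the Discussion.

Section \ref{sec:setup} derives (\ref{all}) and sets up the cuts. Sections \ref{sec:four} and \ref{sec:two} compute (\ref{A}) and (\ref{B}). Statements (i)--(iii) are proved in Section \ref{sec:appl}.

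\section{Setup of the calculation}
\label{sec:setup}

\subsection{Chiral schemes}

We expand around the self-dual theory \cite{CS} in Landau gauge,
\begin{equation}\label{L0}
{\cal L}_0=B^a_iF^a_i+h^a\partial_\mu A^a_\mu+\bar c^a\partial_\mu D_\mu c^a ,
\end{equation}
and treat all of $V$ as an interaction. The propagators join $B$ or $h$ to $A$, and $\bar c$ to $c$. One insertion of $g^2B^2$ on a line gives the usual Landau gauge propagator for $A$. A second insertion is impossible, because there is no $BB$ propagator. So this is ordinary perturbation theory, rearranged.

Give $B,h,\bar c$ a charge $1$, and give $A,c$ charge $0$. Give the coefficient of a degree $n$ term in $V$ the charge $1-n$. Every term of the Lagrangian then has charge $1$. In a connected $L$-loop graph the number of propagators exceeds the number of vertices by $L-1$, so its contribution to the effective action has charge $1-L$. A chiral scheme is a mass-independent scheme whose $L$-loop counterterms have this charge and are polynomial in the couplings.

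To obtain one, regularise these Feynman rules in four dimensions, for example analytically, and subtract graph by graph. Each subtraction carries the same monomial in the couplings as its graph. It remains to restore the Slavnov-Taylor identity. At the lowest order in loops, and then in $V$, at which it fails, the breaking is a local cocycle of ghost number one for the BRST operator of (\ref{L0}). For simple $\g$ the only non-trivial such cocycle is the Adler-Bardeen anomaly \cite{BBH}. This needs a symmetric cubic invariant of $\g$, which cannot be built from structure constants. The breaking is therefore removed by a local counterterm with the same monomial in the couplings and the same charge, and we continue by induction.

\subsection{The form of the $\beta$-function at $L$ loops}

The field equations are
\begin{equation}\label{feq}
F^a_i=\partial V/\partial B^a_i,\qquad \eta^i_{\mu\nu}D_\mu B^a_i=0 .
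\end{equation}
They are homogeneous in both charge and mass dimension, so using them preserves both gradings. After $F$ is eliminated, a term of $\beta^{(L)}$ is built from $B$, $\bar F$ and $D$. Suppose it has $N$ factors of $B$, has $w$ derivatives, and multiplies $k$ couplings of degrees $n_1,\dots,n_k$. Its charge and dimension give
\begin{equation}\label{count}
N+\sum_r(1-n_r)=1-L,\qquad 2N+w+\sum_r(4-2n_r)=4 .
\end{equation}
Hence $w=2(L+1-k)$, which proves (\ref{all}). For $k=0$ we have $N=1-L$, so $\beta^{(L)}_0=0$ when $L\geq2$.

\subsection{Form factors and cuts}

Let $V_n$ be the degree $n$ part of $V$. The terms we need describe the mixing of the operator $-V_n$ in YM theory. We read them off from form factors $\cF[V_n]$, the matrix elements of this operator between the vacuum and outgoing gluons. We call a gluon {\it minus} if it is created by $B=F/g^2$, and {\it plus} if it is created by $\bar F$. There are two selection rules.

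{\it Helicity rule.} In a chiral scheme, an $L$-loop form factor of $V_n$ has at least $n-L$ minus gluons. Indeed, by the first equation in (\ref{count}), an amputated graph with one vertex $V_n$ and $j$ vertices $g^2B^2$ has $n+j-L$ external $B$ legs. These legs vanish on plus states.

{\it Length rule} \cite{BPS}. Tree and one-loop form factors of $V_n$ have at least $n$ gluons. At one loop the only way to have fewer is for two lines from the vertex to merge into one on-shell leg, which gives a scaleless integral.

The term $\beta^{(1)}_1$ has the form $D^2B^{n-1}$, so the length rule sets it to zero. The term $\beta^{(1)}_0$ is a multiple of $\bar F^2$, which differs from $(\partial V/\partial B)^2$ by a total derivative. This recovers the one-loop renormalisability proved in \cite{K}, in the manner of \cite{ChS}.

Now take a final state for which these rules force the tree and one-loop form factors to vanish. They then also vanish for the one-loop counterterm of $V_n$. The infrared, running coupling and iteration terms therefore drop out of the two-loop Callan-Symanzik equation. The unitarity relation of \cite{CHW,BPS} becomes
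\begin{equation}\label{cut}
\cF^{\rm tree}[\beta^{(2)}]=\frac1\pi\sum_{\rm cuts}\frac1{r!}\int d\Phi_r\;\cM\,\cF[V_n].
\end{equation}
Here $\cM$ is a YM amplitude that takes $r$ gluons to at least two gluons. The other gluons are spectators, and we keep them inside the argument of $V$. The normalisation expresses the fact that $\log(-s/\mu^2)$ has imaginary part $-\pi$, and the sign includes the minus in front of $V$ in (\ref{L}). The phase-space volumes at invariant mass squared $s$ are $\int d\Phi_2=1/8\pi$ and $\int d\Phi_3=s/256\pi^3$.

\subsection{Spinor conventions and amplitudes}

In the cuts we use mostly plus signature, with $-2p\cdot q=\br{pq}[pq]$, and $[pq]=\overline{\br{pq}}$ for real momenta. A symmetric bilinear $\xi_i(p,q)$ in the angle spinors is defined by
\begin{equation}\label{xi}
\eta^i_{\mu\nu}p^\mu q^\nu=\frac{[pq]}{\sqrt2}\,\xi_i(p,q),\qquad\text{so that}\qquad \xi_i(p,p)\,\xi_i(q,q)=\br{pq}^2 .
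\end{equation}
We fix the phases of the states so that $B_i$ creates a minus gluon with wave function $\xi_i(p,p)/g$, and the wave functions of $\bar F_i$ for two plus gluons contract to $g^2[pq]^2$.

Let the incoming gluons have momenta $\ell_r$ and colours $a_r$, and let the outgoing gluons $1,2$ have colours $d,e$. The one-loop all-plus amplitude \cite{BM,DDM} is
\begin{equation}\label{plus}
\cM(\ell_1^-\ell_2^-\to1^+2^+)=-\frac{4g^4}{(4\pi)^2}\,S^{a_1a_2de}\,\frac{[12]^2}{\br{\ell_1\ell_2}^2}.
\end{equation}
It is the sum of three boxes of a complex adjoint scalar, each with coefficient $8g^4\,\tr(TTTT)/(4\pi)^2$ and value $-1/6$. The Parke-Taylor amplitude \cite{PT,DDM} is
\begin{equation}\label{PT}
\cM(\ell_1^-\cdots\ell_r^-\to1^-2^-)=(-\sqrt2\,g)^r\sum_{\rm perms}\frac{(T^{a_1}\cdots T^{a_r})^{de}\,\br{12}^3}{\br{1\ell_1}\br{\ell_1\ell_2}\cdots\br{\ell_r2}} .
\end{equation}
For $r=2$ its sign is that of Coulomb attraction in the singlet channel. The factor for each further gluon follows from the eikonal vertex $-igT^a\,p\cdot\varepsilon^*/p\cdot\ell$. With our phases $p\cdot\varepsilon^*/p\cdot\ell=\br{p\rho}/\br{p\ell}$, where the reference spinor satisfies $\br{\ell\rho}=-i\sqrt2$.

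\section{Calculation of the four-derivative term}
\label{sec:four}

\subsection{The contributing cuts}

By (\ref{count}), the part of $\beta^{(2)}_1$ produced by $V_n$ consists of operators of three types,
$$
D^4B^{n-2},\qquad D^2\bar F B^{n-2},\qquad \bar F^2B^{n-2}.
$$
They are determined successively by the states with $n-2$ minus gluons and zero, one and two plus gluons. The other terms of $\beta^{(2)}$ contain more factors of $B$ and do not contribute to these states. The helicity rule shows that (\ref{cut}) applies.

For an amplitude or form factor, let $\nu$ count the outgoing minus gluons together with the incoming plus gluons. Each cut line is counted on exactly one side, so the final state has $\nu=\nu(\cM)+\nu(\cF)-r$. A non-zero tree amplitude with four or more legs has $\nu\ge2$. The possibilities are
$$
\begin{array}{c|c|c|c}
\cM&\cF&r&\text{final }\nu\\ \hline
\text{tree}&\text{tree}&3&\geq n-1\\
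\text{tree}&\text{one loop}&2&\geq n-1\\
\text{one loop}&\text{tree}&2&\geq n-2
\end{array}
$$
Two tree amplitudes acting on separate pairs of gluons give $\nu\geq n$. So only the last line contributes, and only with $\nu(\cM)=0$. Such an amplitude has at least two outgoing plus gluons. It follows that the first two types of operator are absent, and that the third comes from (\ref{plus}) alone.

\subsection{The two-particle cut}

The tree form factor is $g^{-2}V^{ab}_{ij}\,\xi_i(\ell_1,\ell_1)\xi_j(\ell_2,\ell_2)$. We therefore need the phase-space average of
$$
\xi_i(\ell_1,\ell_1)\,\xi_j(\ell_2,\ell_2)/\br{\ell_1\ell_2}^2 .
$$
In the rest frame of the pair this average is rotation invariant, and by (\ref{xi}) its trace is $1$. So it equals $\delta_{ij}/3$, and
\begin{equation}
\cF^{\rm tree}[\beta^{(2)}_1]=\frac1\pi\cdot\frac1{16\pi}\cdot\Big(-\frac{4g^4}{(4\pi)^2}\Big)\frac{S^{abde}\Delta^{ab}V}{3g^2}\,[12]^2
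=-\frac{4g^2}{3(4\pi)^4}\,S^{abde}\,\Delta^{ab}V\,[12]^2 .
\end{equation}
An operator $U^{de}(B)\bar F^d_i\bar F^e_i$ has form factor $2g^2U^{de}[12]^2$. This gives (\ref{A}). By (\ref{all}) the four-derivative term is linear in $V$, so there are no corrections of higher order in the couplings.

\subsection{Check: the two-loop running of YM theory}

Normalise $C_2$ to be the dual Coxeter number $h^\vee$. Add to (\ref{L}) the topological term $\tau(\bar F^2-F^2)/32\pi^2$. The unit instanton with $F=B=0$ then has action $\tau$. For $W=0$ we have $\Delta^{ab}V=3g^2\delta^{ab}$, and $S^{aacd}=\frac56C_2^2\delta^{cd}$ by (\ref{SPsi}) below. Thus (\ref{A}) gives
\begin{equation}\label{tau}
\frac{\partial\tau}{\partial\log\mu}\Big|_{\text{two loops}}=-\frac{10}{3}\,\frac{C_2^2g^2}{(4\pi)^2}.
\end{equation}

In a chiral scheme the one-loop instanton measure has charge zero, so it does not depend on $g$. In the usual formulation the $4C_2$ zero modes give the weight $g^{-4C_2}e^{-8\pi^2/g^2}$ \cite{Ber}. Matching the two, in the spirit of \cite{NSVZ}, we get $\tau=8\pi^2/g^2+2C_2\log g^2+{\rm const}+O(g^2)$. With $\partial g/\partial\log\mu=-b_0g^3/(4\pi)^2-b_1g^5/(4\pi)^4+\dots$ this implies
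$$
\frac{\partial\tau}{\partial\log\mu}=b_0+(b_1-4C_2b_0)\frac{g^2}{(4\pi)^2}+O(g^4).
$$
Inserting $b_0=\frac{11}3C_2$ and (\ref{tau}), we find $b_1=(\frac{44}3-\frac{10}3)C_2^2=\frac{34}{3}C_2^2$. This is the known value \cite{CJ}.

\section{Calculation of the two-derivative term}
\label{sec:two}

\subsection{The three-particle cut}

The part of $\beta^{(2)}_2$ proportional to $g^2V_n$ has the form $D^2B^{n-1}$, since $\bar FB^{n-1}$ cannot be a Lorentz scalar. It is determined by the state of $n-1$ minus gluons. Both (\ref{A}) and $\beta^{(2)}_3$ contain $n$ fields, and so do not contribute to this state.

By the length rule, (\ref{cut}) applies and all two-particle cuts vanish. What remains is the three-particle cut with the amplitude (\ref{PT}). The helicity rule plays no role in this, so the result is the same in minimal subtraction. It is unchanged by any finite one-loop renormalisation that does not shorten operators, see also \cite{BS}.

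Following \cite{Zw}, we parametrise the phase space by $|\ell_r\rangle=u_r|1\rangle+v_r|2\rangle$. Here $u,v\in{\mathbb C}^3$ are two columns of a unitary matrix, and we write $\E$ for the Haar average. Set $z_r=v_r/u_r$ and
$$
P=\xi(1,1),\qquad Q=\xi(1,2),\qquad R=\xi(2,2),\qquad \xi(z)=P+2zQ+z^2R .
$$
The form factor is $g^{-3}V^{abc}_{ijk}\,(u_1u_2u_3)^2\,\xi_i(z_1)\xi_j(z_2)\xi_k(z_3)$. The factors $u_r$ cancel against the denominator of (\ref{PT}), and the sum over permutations cancels the $1/3!$. For each pair of final gluons we get
\begin{equation}\label{three}
\cF^{\rm tree}[\beta^{(2)}_2]=-\frac{4}{(4\pi)^4}\,\frac{[12]}{\sqrt2}\,V^{abc}_{ijk}(T^aT^bT^c)^{de}J_{ijk},\qquad
J_{ijk}=\E\,\frac{\xi_i(z_1)\,\xi_j(z_2)\,\xi_k(z_3)}{z_1(z_2-z_1)(z_3-z_2)} .
\end{equation}
The integral converges: collinear singularities are simple poles in a complex variable, and the form factor suppresses the soft regions.

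\subsection{The phase-space averages}

Averaging over the phase of $v$ keeps only the terms of degree three in the numerator. With $x=z_2-z_1$ and $y=z_3-z_2$, we need the seven numbers
$$
c_{m_1m_2m_3}=\E\,\frac{z_1^{m_1}z_2^{m_2}z_3^{m_3}}{z_1xy},\qquad 0\le m_r\le2,\quad m_1+m_2+m_3=3 .
$$
The quantities $t_r=|u_r|^2$ are uniform on the simplex $t_1+t_2+t_3=1$. Orthogonality of $u$ and $v$ reads $\sum t_rz_r=0$, and so
\begin{equation}\label{z}
z_1=-(1-t_1)x-t_3y,\qquad z_2=t_1x-t_3y,\qquad z_3=t_1x+(1-t_3)y .
\end{equation}

At fixed $u$, the vector $v$ is uniform on the unit sphere of $u^\perp$. This gives linear forms the Hermitian product $(z_r,z_s)=\delta_{rs}/t_r-1$. A ratio $l/l'$ of linear forms averages to $(l,l')/(l',l')$, because the part of $l$ orthogonal to $l'$ has a uniform relative phase. The averages over $v$ are therefore
\begin{equation}\label{rat}
\frac xy\to-\frac{t_3}{1-t_1},\qquad \frac yx\to-\frac{t_1}{1-t_3},\qquad \frac{z_3}{x}\to0,\qquad \frac{z_3}{z_1}\to-\frac{t_1}{1-t_1}.
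\end{equation}
On the simplex we have
$$
\E\,t_1=\frac13,\qquad \E\,t_1t_3=\E\,\frac{t_1^2t_3}{1-t_1}=\frac1{12},\qquad \E\,\frac{t_1}{1-t_1}=1 .
$$
Substituting (\ref{z}) and using (\ref{rat}) gives
\begin{align*}
c_{111}&=\E\,\frac{z_2z_3}{xy}=\E\Big(t_1-t_1t_3-\frac{t_1^2t_3}{1-t_1}\Big)=\frac16,&
c_{201}&=\E\,\frac{z_1z_3}{xy}=-\E\,t_2=-\frac13,\\
c_{210}&=\E\,\frac{z_1z_2}{xy}=\E\Big(t_3-t_1t_3-\frac{t_3^2t_1}{1-t_3}\Big)=\frac16,&
c_{102}&=c_{111}+\E\,\frac{z_3}{x}=\frac16 .
\end{align*}
Exchanging $u\leftrightarrow v$ and reversing the order of the $\ell_r$ shows that $c_{m_1m_2m_3}=c_{2-m_3,\,2-m_2,\,2-m_1}$. Thus $c_{120}=-\frac13$ and $c_{021}=\frac16$. The last number is
$$
c_{012}=c_{021}+\E\,\frac{z_2z_3}{z_1x}=c_{021}+\E\Big(\frac{z_3}{x}+\frac{z_3}{z_1}\Big)=-\frac56 .
$$

\subsection{The resulting operator}

Write $PQR$ for $P_iQ_jR_k$, and similarly for the other orders. Collecting the terms,
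\begin{equation}\label{J}
3J=4\,QQQ+RQP+QPR+PRQ-2\,RPQ-2\,QRP-5\,PQR .
\end{equation}
The Schouten identity gives $2Q_iQ_k=P_iR_k+R_iP_k-(P\cdot R)\delta_{ik}$. Using it in the first term, we obtain $6J=K+K'$ with
$$
K=3\,RQP-3\,PQR+2\,PRQ-4\,RPQ-2(P\cdot R)\,\delta_{ik}Q_j .
$$
Here $K'$ is $K$ with $P\leftrightarrow R$ and $i\leftrightarrow k$.

By (\ref{xi}), the form factor of $X_{ijk}$ is $-[12]P_iQ_jR_k/\sqrt2g^2$, plus the term with the two gluons exchanged. Under the exchange $[12]$ changes sign, and $(T^aT^bT^c)^{ed}=-(T^cT^bT^a)^{de}$. The bracket in (\ref{B}) thus produces $-[12](K+K')/\sqrt2g^2$. Comparison with (\ref{three}) fixes its coefficient to be $2g^2/3(4\pi)^4$, which proves (\ref{B}).

\subsection{Check: the cubic interaction}

For $W=\lambda I$ we have $V^{abc}_{ijk}=\lambda C^{abc}\epsilon_{ijk}$ and $C^{abc}T^aT^bT^c=-C_2^2/2$. The bracket in (\ref{B}) contracts to $-12\,\epsilon_{ijk}X_{ijk}$. The identity $\eta^i_{\mu\rho}\eta^j_{\nu\rho}=\delta_{ij}\delta_{\mu\nu}+\epsilon_{ijk}\eta^k_{\mu\nu}$ and (\ref{feq}) give $\epsilon_{ijk}X^{dd}_{ijk}=(DB)^2$, and also $\frac12\partial^2B^2=(DB)^2+6g^2I$ in YM theory. Up to potential terms,
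$$
\beta^{(2)}_2=\frac{2\lambda g^2C_2^2}{(4\pi)^4}\,\partial^2B^2+O(\lambda^2).
$$
With the relative normalisation fixed by eq.~(7) of \cite{JY}, the self-dual parts of the operators used there are $\cO_0=g^2B^2$ and $\cO_1=\frac32g^3I$. Our result says that a term $\cO_1$ in the Lagrangian contributes $-3g^3C_2^2\,\partial^2\cO_0/(4\pi)^4$ to $\beta$. Eqs.~(15), (17) and (19) of \cite{JY} give the coefficient $4\times(-\frac34)=-3$, in agreement.

\section{Application to renormalisability}
\label{sec:appl}

\subsection{Operators that cannot be removed}

Total derivatives and field redefinitions do not change amplitudes. An operator whose on-shell vertex vanishes on momentum conservation is equivalent to operators with more fields. We can therefore choose a basis in which the operators of each length have linearly independent on-shell vertices. No non-zero combination of them is removable, because its shortest terms change a tree amplitude.

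\subsection{A divergence common to chiral and minimal schemes}

Take $W=\kappa(B^a_iB^a_i)^4$. At first order in $\kappa$, (\ref{B}) is a seven-gluon vertex. It is linear in square brackets, whereas the vertex of a potential contains none. To prove (i) it is enough to find one complex kinematic point where it is non-zero.

Give gluons $1,2,3$ the same angle spinor $o$, and square spinors that sum to zero, with $[12]=[23]=[31]\ne0$. Give gluons $4,\dots,7$ an independent angle spinor $\iota$, vanishing square spinors, and a real colour vector $b\neq0$. Momentum is conserved. Since the angle spinors have rank two, this point is a limit of generic ones.

Only pairs taken from $1,2,3$ contribute to (\ref{three}). For them $P=Q=R$, so (\ref{J}) gives $J=-\frac23PPP$. On $B=b\,\xi(\iota,\iota)+\phi\,\xi(o,o)$ the function $W$ is a non-zero multiple of $(b\cdot\phi)^4$. With $\hat b=b^aT^a$, the vertex is thus a non-zero multiple of
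$$
(\hat b^3)^{d_1d_2}b^{d_3}+(\hat b^3)^{d_2d_3}b^{d_1}+(\hat b^3)^{d_3d_1}b^{d_2}.
$$
Contracting with $b^{d_3}$ and using $\hat b\,b=0$ leaves $|b|^2\,\hat b^3$. This is non-zero, because $\hat b$ is a non-zero real antisymmetric matrix. Statement (i) follows.

\subsection{The condition on the potential}

From now on the scheme is chiral. Call $V$ {\it admissible} if its $\beta^{(2)}$ is equivalent to a function of $B$ alone.

For $n=2$, the term (\ref{A}) is a multiple of $\bar F^2$ and is equivalent to a potential. For $n=3$ it vanishes, since $\Delta^{ab}V_3$ would be a Lorentz scalar linear in $B$. For $n\ge4$ its vertex is $[12]^2$ times the multilinear form of $S^{abde}\Delta^{ab}V_n$, evaluated on $\xi(3,3),\dots,\xi(n,n)$. Momentum conservation allows generic angle spinors with $[12]\neq0$, and the vectors $\xi(p,p)$ span ${\mathbb C}^3$. So the vertex vanishes only if $S^{abde}\Delta^{ab}V_n=0$.

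The terms $\beta^{(2)}_2$ and $\beta^{(2)}_3$ cannot cancel this vertex, at any order in $W$. They have at most two derivatives, and reducing them to the basis does not increase this number. A Lorentz scalar containing $\bar F$ needs at least four. Hence every admissible $V$ satisfies
\begin{equation}\label{cond}
S^{abcd}\Delta^{cd}W=0 .
\end{equation}

\subsection{The colour matrix}

We view $S$ as an operator on symmetric matrices $m^{ab}$. Define $\Psi m=T^emT^e$. Writing out the structure constants shows that also $\Psi m=m^{cd}T^cT^d$. Using $\tr T^aT^bT^c=-\frac12C_2C^{abc}$ we get
$$
m^{cd}\,\tr T^aT^bT^cT^d=(\Psi^2m)^{ab},\qquad
m^{cd}\,\tr T^aT^cT^bT^d=(\Psi^2m+\tfrac12C_2\Psi m)^{ab}.
$$
These two orderings enter $S$ with weights $2/3$ and $1/3$, and so
\begin{equation}\label{SPsi}
S=\Psi\Big(\Psi+\frac{C_2}{6}\Big).
\end{equation}

On a component of ${\rm Sym}^2\g$ with quadratic Casimir $C$ we have $\Psi=C/2-C_2$. The components and their Casimirs are known \cite{LM}. The ratio $\Psi/C_2$ equals $-1$ on the singlet and $1/h^\vee$ on the component whose highest weight is twice the highest root. Its other values are
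$$
\begin{array}{l|l}
\mathfrak{su}(N)&-1/2\ \ (N\geq3),\qquad -1/N\ \ (N\geq4)\\
\mathfrak{so}(N),\ N\geq5&-2/(N-2),\qquad -(N-4)/(2N-4)\\
\mathfrak{sp}(2N),\ N\geq2&-1/(2N+2),\qquad -(N+2)/(2N+2)\\
\text{exceptional}&-1/6-1/h^\vee
\end{array}
$$
The value $0$ never occurs. The value $-1/6$ occurs only for $\mathfrak{su}(6)$, $\mathfrak{so}(14)$ and $\mathfrak{so}(5)=\mathfrak{sp}(4)$. For every other $\g$ the operator $S$ is invertible, and (\ref{cond}) becomes
\begin{equation}\label{harm}
\Delta^{ab}W=0\qquad\text{for all }a,b .
\end{equation}

\subsection{Admissible potentials}

By the first fundamental theorem for $SO(3)$ \cite{Weyl}, a Lorentz-invariant polynomial in the vectors $B^a$ is a polynomial in their scalar and triple products. A product of two triple products is a determinant of scalar products. For $n\geq4$ we can therefore write $V_n=B^a_iB^b_i\,U^{ab}(B)$ with polynomial $U^{ab}$. Let a star denote complex conjugation of the coefficients. Then (\ref{harm}) gives
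$$
V_n^*(\partial/\partial B)\,V_n=U^{*ab}(\partial/\partial B)\,\Delta^{ab}V_n=0 .
$$
The left side is a sum of the squared moduli of the coefficients of $V_n$, with positive weights. Thus $V_n=0$ for $n\geq4$. A cubic invariant is a triple product contracted with an invariant three-form on $\g$, and so is a multiple of $I$. An admissible potential must therefore have $W=\lambda I$.

Conversely, let $W=\lambda I$. Then (\ref{A}) is equivalent to a potential. By (\ref{count}), $\beta^{(2)}_2$ consists of terms $g^2\lambda D^2B^2$ and $\lambda^2D^2B^3$. Their vertices are $[12]\br{12}^3$ and permutations of $[12]\br{12}^2\br{23}\br{31}$. Both $[12]\br{12}$ at two points and $[12]\br{23}$ at three points are proportional to the total momentum. These terms are thus total derivatives plus potentials, and $V$ is admissible. This proves (ii).

\subsection{Closed subfamilies}

A subfamily closed through two loops consists of admissible potentials and is preserved by the one-loop flow. By (ii), it remains to show that this flow takes $W=\lambda I$ out of the admissible set when $\lambda\neq0$.

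By (\ref{count}), the quartic part of $\beta^{(1)}$ is proportional to $\lambda^2$ and independent of $g$. We may thus compute it at $g=0$. Take $A=0$ and $B^a_i=b^a\delta_{i3}$ with constant real $b\neq0$. This solves (\ref{feq}), because $\partial I/\partial B=0$ there. Let $H^{ab}_{ij}=C^{abc}\epsilon_{ijk}B^c_k$ be the Hessian of $I$.

A loop on this background alternates between the vertex $\lambda H$ and the vertex $BAA$. The latter, together with its two propagators $\eta^i_{\mu\nu}p_\mu/p^2$, gives $H/p^2$ up to a sign. The one-loop action is therefore $\frac12{\rm Tr}\log(1\pm\lambda H^2/p^2)$. Its logarithmic divergence does not depend on the sign, and gives
\begin{equation}
\beta^{(1)}=\frac{\lambda^2}{2(4\pi)^2}\,{\rm Tr}\,H^4=\frac{\lambda^2}{(4\pi)^2}\,\tr\hat b^4 ,
\end{equation}
in agreement with the last term of the flow in \cite{K}. Since $\tr\hat b^4>0$, a quartic term is generated unless $\lambda=0$. This proves (iii).

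\section{Discussion}

The hope for all-loop renormalisability in \cite{CFK,K} rested on the fact that an internal line carries at most one derivative. Formula (\ref{all}) shows what this property does guarantee. For $L\geq2$ an $L$-loop counterterm has at most $2L$ derivatives, however many non-renormalisable vertices the graphs contain. At one loop the allowed derivative terms are removable or absent. At two loops both allowed types appear.

We now compare with earlier work. Costello \cite{Cos} found that the operator $B^2$ of the self-dual theory mixes at two loops with the topological density, assuming a quartic trace identity for $\g$. This is the quadratic case of (\ref{A}), where the new operator is a total derivative and does not affect renormalisability. Bittleston and Costello \cite{BC} noted that this mixing contributes to the two-loop running of the coupling, but cannot be all of it. The zero-mode factor used in Section \ref{sec:four} supplies the remainder. The idea of extracting a two-loop logarithm from a cut through an all-plus amplitude was used for gravity in \cite{BCDE}.

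Zwiebel \cite{Zw} expressed the leading length-changing dilatation operator of planar ${\cal N}=4$ theory as an integral of tree amplitudes, and Section \ref{sec:two} uses his parametrisation. In pure YM theory, two-loop mixing matrices have been computed one dimension at a time. These include dimension six in \cite{JY}, and the complete planar matrix at dimension ten, with its different lengths and helicity sectors, in \cite{JRYY}. The selection rules of \cite{BPS,BS} identify entries that must vanish. Our two terms lie exactly on the boundary allowed by \cite{BS}, and the chiral schemes play the role of the holomorphic scheme proposed there. What is added here is the closed form of these entries for all lengths and all simple gauge algebras, and the exactness of (\ref{A}) in $V$. These are what make the classification (ii), (iii) possible.

Minimally coupled matter does not restore renormalisability. It can cancel (\ref{A}), because the all-plus amplitude vanishes for a supersymmetric spectrum. But (\ref{B}) involves only a tree amplitude of gluons, and is unchanged.

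Three things are left open. First, we have not computed $\beta^{(2)}_3$ or the $O(W^2)$ part of (\ref{B}). None of (i)--(iii) depends on them. Second, for $\mathfrak{so}(5)$, $\mathfrak{su}(6)$ and $\mathfrak{so}(14)$ we have proved (i) and the condition (\ref{cond}), but have not classified the closed subfamilies. Third, (ii) and (iii) refer to chiral schemes, in which the one-loop amplitudes contain no contact term $\bar F^2B^{n-2}$ at first order in $V_n$. One could add such operators with finite coefficients tied to $W/g^2$, and look for an invariant surface in the full effective theory by reduction of couplings \cite{Zim}. We do not exclude such a surface, but its Lagrangians would no longer be functions of the self-dual curvature alone.

\end{document}
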